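\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sph}{\operatorname{Sph}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sP}{\mathsf{P}}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{example}[Theorem]{Example}
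\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Hochschild cohomology of Schur algebras]{Hochschild cohomology of Schur algebras and invariants of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hochschild cohomology of the Schur algebra $S(n,d)$ with $n\geq d$ agrees with that of the symmetric group in a range of degrees controlled by dominant dimension. Beyond this range it has been known only in special cases.

We determine the dimension of $\HH^i(S(n,d))$ for all $i$, all $n\geq d$ and all primes $p$. The generating function is an explicit product of Poincar\'e series of Eilenberg--Mac Lane spaces. More generally, we compute the stable rational cohomology of $\GL_n$ with coefficients in any tensor product of symmetric, exterior and divided powers of $\mathfrak{gl}_n$, or of a Frobenius twist of it. This is a problem going back to Franjou and Friedlander.

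The proof passes from the dual of the regular bimodule to the regular bimodule in two steps, through a tilting bimodule. The invariants of the resulting complex are then factorised using the Frobenius map.
\end{abstract}

\maketitle

\section{Introduction}

The Schur algebra $S(n,d)$ governs the polynomial representations of $\GL_n$ of degree $d$. When $n\geq d$ it is a quasi-hereditary cover of the group algebra of the symmetric group $\mathcal S_d$, and its Morita class does not depend on $n$. In this range its global dimension was found by Totaro \cite{Tot} and its dominant dimension by Fang and Koenig \cite{FK}.

Much less is known about its Hochschild cohomology in characteristic $p>0$. Fang and Miyachi \cite{FM} used dominant dimension to compare it with the Hochschild cohomology of $\mathcal S_d$. Their comparison covers degrees up to $2p-4$, whereas the global dimension grows with $d$. Complete answers exist for blocks of finite representation type, by de la Pe\~na and Xi \cite{PX}, and for certain blocks in rank two, by Miemietz and Turner \cite{MT}. To our knowledge, no general formula has been available.

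The problem is also one about algebraic groups, since $\HH^*(S(n,d))$ is the cohomology of $\GL_n$ with coefficients in the $d$-th divided power of $\mathfrak{gl}_n$. Franjou and Friedlander \cite{FF} introduced the cohomology of bifunctors to study groups of this kind. Their guiding example has coefficients in the tensor product of the symmetric and the exterior algebra of $\mathfrak{gl}_n$. They treated tensor powers and cases of small degree, and Touz\'e \cite{T07} treated symmetric powers. Cha\l upnik \cite{Ch} and Touz\'e \cite{T13b} later reduced coefficients with Frobenius twists to untwisted ones. This leaves untwisted exterior and divided powers to be computed.

There is a doubling principle for quasi-hereditary algebras with a simple preserving duality. For global dimension it is due to Mazorchuk and Ovsienko \cite{MO}, and for relative dominant dimension to Cruz and Erdmann \cite[Theorem 3.2.2]{CE}. Cruz and Erdmann resolve the dual of the regular module in two stages, each controlled by the characteristic tilting module. They then use the spliced complex as an acyclic coresolution to compute extension groups. Our construction for bimodules has a similar two-stage shape, and we compute all of the cohomology of the complex so obtained.

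\subsection*{Setup and questions}
Let $K$ be a field of characteristic $p>0$, and let $\g=\mathfrak{gl}_n$ with the conjugation action of $\GL_n$. Write
\[
\sP_0=\Sym,\qquad \sP_1=\Lambda,\qquad \sP_2=\Gamma
\]
for the symmetric, exterior and divided power functors. We address three questions.
\begin{enumerate}[(1)]
\item \emph{What is the dimension of $\HH^i(S_K(n,d))$ when $n\geq d$?}
\item \emph{What is the cohomology of $\GL_n$, for large $n$, with coefficients in a tensor product of modules $\sP^d_a(\g)$?}
\item \emph{In which degrees is $\HH^*(S_K(n,d))$ non-zero?}
\end{enumerate}
The answers involve the series $\cK_q(t,z)$. This is the Poincar\'e series of the mod $p$ homology of the Eilenberg--Mac Lane space $K(\mathbb Z,q)$, with $z$ recording the filtration by symmetric products of the $q$-sphere. It is a classical explicit product, recalled in Subsection \ref{sec:EM}. For instance, $\cK_1=1+tz$ and $\cK_2=(1-t^2z)^{-1}$.

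\subsection*{Main results}
For $\ell\geq1$ let $\ell'$ be the largest divisor of $\ell$ prime to $p$.

\begin{thmintro}[see Theorem \ref{thm:HH}]\label{thm:A}
For $n\geq d$, the dimension of $\HH^i(S_K(n,d))$ is the coefficient of $t^iz^d$ in
\[
\prod_{\ell\geq1}\ \prod_{q=2\ell'}^{2\ell}\cK_q\bigl(t^{-1},\,t^{2\ell}z^{\ell}\bigr).
\]
\end{thmintro}

The Hochschild cohomology of each block follows (Corollary \ref{cor:blocks}).

Theorem \ref{thm:A} is a special case of our answer to (2). Fix a finite set $E$ and a function $a\colon E\to\{0,1,2\}$. For $\alpha\in\mathbb N^E$ put
\[
M_\alpha=\bigotimes_{e\in E}\sP_{a(e)}^{\alpha_e}(\g),\qquad |\alpha|=\sum_e\alpha_e,\qquad N(\alpha)=\sum_e a(e)\alpha_e .
\]
A \emph{necklace} is a non-empty word up to rotation. A necklace $u$ in $E$ has a weight $\wt(u)\in\mathbb N^E$, which counts its letters, and we put $N(u)=N(\wt(u))$. Write $u=w^\mu$, where $w$ is \emph{primitive}, that is, not a proper power. Let $\mu_p(u)$ be the largest power of $p$ dividing $\mu$. We call $u$ \emph{bad} if $p$ is odd, $\mu$ is even and $N(w)$ is odd, and \emph{good} otherwise.

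\begin{thmintro}[see Theorem \ref{thm:main}]\label{thm:B}
For $n\geq|\alpha|$, the dimension of $H^i(\GL_n,M_\alpha)$ is the coefficient of $t^iz^\alpha$ in
\begin{equation}\label{eq:main}
\prod_{u\ \mathrm{good}}\ \ \prod_{q=N(u)/\mu_p(u)}^{N(u)}\cK_q\bigl(t^{-1},\,t^{N(u)}z^{\wt(u)}\bigr).
\end{equation}
Here $u$ runs over the good necklaces in $E$, and $z^\alpha=\prod_e z_e^{\alpha_e}$.
\end{thmintro}

Together with the theorem of Cha\l upnik and Touz\'e, this gives the stable cohomology with coefficients in $\Sym(\g^{(r)})\otimes\Lambda(\g^{(r)})\otimes\Gamma(\g^{(r)})$ for every $r$ (Corollary \ref{cor:twist}).

As for (3), the top degree obeys the doubling principle for all $n$ and $d$: it is twice the projective dimension of the characteristic tilting module (Proposition \ref{prop:top}). For $n\geq d$ there are no gaps. The group $\HH^i(S_K(n,d))$ is non-zero exactly when $0\leq i\leq 2(d-s_p(d))$, where $s_p(d)$ is the sum of the digits of $d$ in base $p$ (Corollary \ref{cor:range}).

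Our results are additive, and we do not determine the cup product. For $n<d$ we obtain only the statement on the top degree.

The proof draws on the following earlier work. The description of Ringel duality by derived functors of non-additive functors is due to Touz\'e \cite{T13a}. The description of matrix invariants in characteristic $p$ is due to Donkin \cite{D92,D93}. In characteristic zero, stable invariants of resolutions were expressed through cyclic words by Berest and Ramadoss \cite{BR}. Our choice of generators is modelled on the $p$-typical decomposition of big Witt vectors. The new step is Proposition \ref{prop:factor}. It expresses the stable ring of invariants, naturally for maps of pointed sets, through a single module over the principal ideal domain $\mathbb F_p[F]$.

\medskip
Section \ref{sec:prelim} fixes notation and states the results that we quote. In Section \ref{sec:two} we construct the acyclic coresolution and find the top degree of Hochschild cohomology. Section \ref{sec:inv} contains the factorisation of the ring of invariants. In Section \ref{sec:main} we compute the homotopy groups of the factors and prove Theorem \ref{thm:B}. Section \ref{sec:app} gives the applications to Schur algebras and to Frobenius twists.

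\section{Preliminaries}\label{sec:prelim}

\subsection{The setting}
The cohomology groups under consideration commute with extension of the ground field. We therefore work over $k=\mathbb F_p$. Let $G$ be the group scheme $\GL_n$, let $V=k^n$ and let $\g=\End(V)$. The trace form identifies $\g$ with $\g^*$. We write $D$ for the $k$-dual.

We use two standard facts from \cite[II.4]{Jan}. If $M$ has a Weyl filtration and $M'$ has a good filtration, then $\Ext_G^{i}(M,M')=0$ for $i>0$. In particular $M'$ is $G$-acyclic. Secondly, the dimension of $(M')^G$ is then determined by the character of $M'$.

The following identification is well known; compare \cite{FF,FM}.

\begin{Lemma}\label{lem:HH}
For all $n$ and $d$ we have $\HH^*(S(n,d))\cong H^*(G,\Gamma^d\g)$.
\end{Lemma}

\begin{proof}
Extend scalars to $\bar k$ and put $S=S(n,d)$. The group $G$ acts on any finite-dimensional $S$-bimodule $M$ by conjugation. The image of $G$ spans $S$, so $H^0(G,M)=\HH^0(S,M)$.

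The bimodule $\Hom(S,DS)$ is an injective cogenerator. Its cohomology as a $G$-module is $\Ext^*_G(S,DS)$. This vanishes in positive degrees, because $S$ has a Weyl filtration and $DS$ has a good filtration. Hence $H^*(G,-)$ and $\HH^*(S,-)$ are both the derived functors of $\HH^0(S,-)$. Finally, $S=(\g^{\otimes d})^{\mathcal S_d}=\Gamma^d\g$ as a $G$-module.
\end{proof}

\subsection{Simplicial conventions}
The \emph{normalised complex} of a simplicial module $C$ has terms $\bigcap_{i\geq1}\ker d_i\subseteq C_q$ and differential $d_0$. Its $q$-th term is a complement in $C_q$ to the degenerate elements, and its homology is denoted by $\pi_*C$.

For a pointed set $X$ with base point $*$, put $\tilde k[X]=k[X]/k{*}$. If $X$ is a pointed simplicial set, then $\pi_*\tilde k[X]$ is the reduced homology $\tilde H_*(|X|;k)$. Let $\bS^q=\Delta^q/\partial\Delta^q$, with $\bS^0$ consisting of two points. We use the following facts.

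\begin{enumerate}[(S1)]
\item Normalisation is an equivalence between simplicial objects and non-negative chain complexes in an abelian category. Chain homotopy equivalences correspond to simplicial homotopy equivalences. The latter are preserved by any functor, additive or not, applied degreewise \cite{Dold}.
\item There is a natural isomorphism $\pi_*(C\otimes C')\cong\pi_*C\otimes\pi_*C'$.
\item Let $W$ be a finite-dimensional vector space and $a\in\{0,1,2\}$. Then $\pi_*\Sym^d(W\otimes\tilde k[\bS^a])$ is concentrated in degree $ad$, where it is isomorphic to $\sP_a^d(W)$ as a $\GL(W)$-module. This is Quillen's d\'ecalage; see \cite[I.4.3.2]{Ill} and \cite{T13a}.
\end{enumerate}

\subsection{Symmetric products of spheres}\label{sec:EM}
Put $R_q=\Sym(\tilde k[\bS^q])$. Homomorphisms from $R_q$ to a simplicial commutative algebra $R$ correspond to the normalised $q$-cycles of $R$. Define
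\[
\cK_q(t,z)=\sum_{b,j\geq0}\dim\pi_j\Sym^b(\tilde k[\bS^q])\;t^jz^b .
\]
Then $\cK_0=(1-z)^{-1}$ and $\cK_1=1+tz$.

For $q\geq 2$, the Dold--Thom theorem gives $\pi_*R_q\cong H_*(K(\mathbb Z,q);k)$. This was computed by Cartan and Serre; for the grading by $b$ see \cite{Nak,Mil,T14}. The result is
\begin{equation}\label{eq:EM}
\cK_q(t,z)=\prod_{I}\begin{cases}1+t^{q+\deg I}z^{p^{s}}&\text{if $p$ and $q+\deg I$ are odd,}\\[2pt] \bigl(1-t^{q+\deg I}z^{p^{s}}\bigr)^{-1}&\text{otherwise.}\end{cases}
\end{equation}
Here $I$ runs over the empty sequence, with $s=\deg I=0$, and the following sequences with $s\geq1$.
\begin{itemize}
\item If $p=2$, then $I=(i_1,\dots,i_s)$ with $i_c\geq2i_{c+1}$, $i_s\geq2$ and $i_1<q+\sum_{c\geq2}i_c$. Its degree is $\sum_c i_c$.
\item If $p>2$, then $I=(\epsilon_1,i_1,\dots,\epsilon_s,i_s)$ with $\epsilon_c\in\{0,1\}$, $i_c\geq pi_{c+1}+\epsilon_{c+1}$, $i_s\geq1$ and $2i_1<q+\sum_{c\geq2}(2i_c(p-1)+\epsilon_c)$. Its degree is $\sum_c(2i_c(p-1)+\epsilon_c)$.
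\end{itemize}
The proofs of Theorems \ref{thm:A} and \ref{thm:B} use only the definition of $\cK_q$. Formula \eqref{eq:EM} serves to make them explicit.

\subsection{Invariants of several matrices}
For a finite pointed set $X$ put
\[
A_n(X)=\Sym(\g^*\otimes\tilde k[X]).
\]
This is the polynomial ring in the entries of generic $n\times n$ matrices $Z_x$, for $x\in X\setminus\{*\}$, and we set $Z_*=0$. A pointed map $f$ acts by $Z_x\mapsto Z_{f(x)}$.

For a word $u=x_1\cdots x_\ell$, let $\sigma_j(u)$ be the $j$-th elementary symmetric function of the eigenvalues of $Z_{x_1}\cdots Z_{x_\ell}$. It is an invariant of degree $j\ell$, and it depends only on the necklace of $u$.

\begin{Theorem}\label{thm:Donkin}\leavevmode
\begin{enumerate}[(a)]
\item Each homogeneous component of $A_n(X)$ has a good filtration.
\item The algebra $A_n(X)^G$ is generated by the elements $\sigma_j(u)$.
\item If $d\leq n$, the dimension of the degree $d$ part of $A_n(X)^G$ is the number of multisets of necklaces in $X\setminus\{*\}$ of total length $d$.
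\end{enumerate}
\end{Theorem}

\begin{proof}
Parts (a) and (b) are proved in \cite{D92}. By (a), the dimension in (c) is the same as in characteristic zero. There, the products of traces form a basis in degrees at most $n$ \cite{Pro}. See also \cite{D93}.
\end{proof}

\section{From the dual bimodule to the regular bimodule}\label{sec:two}

The bimodules $\Sym^d\g$ and $\Gamma^d\g$ are $DS(n,d)$ and $S(n,d)$. Between them lies $\Lambda^d\g$. As a left module it is a direct sum of tensor products of exterior powers of $V$, and for $n\geq d$ it is a characteristic tilting module. By (S3), one suspension leads from $\Sym^d\g$ to $\Lambda^d\g$, and a second one leads on to $\Gamma^d\g$. This resembles the two stages in \cite[Lemma 3.2.1]{CE}.

\subsection{An acyclic coresolution}
Fix $E$ and $a$ as in the introduction, and put
\[
X_E=\bigvee_{e\in E}\bS^{a(e)} .
\]
Every simplex of $X_E$ other than the base point has a \emph{colour} $e\in E$. Counting colours grades the simplicial algebra $A_n(X_E)$ by $\mathbb N^E$. We call this grading the \emph{weight}.

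\begin{Prop}\label{prop:cores}
For all $n$, $i$ and $\alpha$,
\[
H^i(G,M_\alpha)\cong\pi_{N(\alpha)-i}\bigl(A_n(X_E)_\alpha^G\bigr).
\]
\end{Prop}

\begin{proof}
Let $C$ be the normalised complex of
\[
A_n(X_E)_\alpha=\bigotimes_{e\in E}\Sym^{\alpha_e}\bigl(\g^*\otimes\tilde k[\bS^{a(e)}]\bigr).
\]
By (S2) and (S3), its homology is $M_\alpha$, placed in degree $N(\alpha)$.

A $q$-simplex of $\bS^a$ other than the base point is a monotone surjection $[q]\to[a]$. It lies in the image of $s_j$ for all but $a$ of the indices $j\in\{0,\dots,q-1\}$. So if $q>N(\alpha)$, all variables in a monomial of weight $\alpha$ lie in the image of a common $s_j$, and the monomial is degenerate. Hence $C_q=0$ for $q>N(\alpha)$, and we have an exact sequence
\[
0\to M_\alpha\to C_{N(\alpha)}\to\cdots\to C_1\to C_0\to0 .
\]
Each $C_q$ is a direct summand of a module with a good filtration, by Theorem \ref{thm:Donkin}(a), and so it is $G$-acyclic. Thus $C^G$ computes $H^*(G,M_\alpha)$. Taking invariants commutes with normalisation, which gives the claim.
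\end{proof}

\subsection{The top degree}
The next observation applies to every Schur algebra. It rests on the non-vanishing theorem of Mazorchuk and Ovsienko, which is also the tool used for the upper bound in \cite[Theorem 3.2.2]{CE}.

\begin{Prop}\label{prop:top}
Let $A$ be a split quasi-hereditary algebra over a field, with a simple preserving duality ${}^\diamond(-)$ and characteristic tilting module $T$. The largest $i$ with $\HH^i(A)\neq0$ is $\operatorname{gldim}A=2\operatorname{pdim}T$.
\end{Prop}

\begin{proof}
The equality $\operatorname{gldim}A=2\operatorname{pdim}T$ is proved in \cite{MO}. Choose a simple module $L$ whose $\Delta$-filtration dimension $m$ is maximal. Then all modules have $\Delta$-filtration dimension at most $m$. By duality the same holds for the $\nabla$-filtration dimension, so $\operatorname{gldim}A\leq2m$.

By \cite[Corollary 6]{MO}, a module $M$ of $\Delta$-filtration dimension $m$ satisfies $\Ext_A^{2m}(M,{}^\diamond M)\neq0$. Hence $\Ext^{2m}_A(L,L)\neq0$ and $\operatorname{gldim}A=2m$.

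The projective dimension of $A$ as a bimodule is also $2m$ \cite{Hap}. So $\HH^i(A)=0$ for $i>2m$, and $\HH^{2m}(A,-)$ is right exact. The surjection of bimodules $A\to\End(L)$ therefore induces a surjection of $\HH^{2m}(A)$ onto $\HH^{2m}(A,\End(L))=\Ext_A^{2m}(L,L)\neq0$.
\end{proof}

\section{Input from invariant theory}\label{sec:inv}

By Proposition \ref{prop:cores}, we need to know $A_n(X)^G$ as a functor of $X$. A pointed map can send a primitive necklace $u$ to a proper power $w^m$, and $\sigma_j(w^m)$ is a complicated polynomial in the $\sigma_i(w)$. In characteristic $p$ this difficulty can be removed by a change of generators.

\subsection{The module of necklaces}
Let $k[F]$ be a polynomial ring in one variable. Since $k=\mathbb F_p$, every commutative $k$-algebra is a $k[F]$-module, with $F$ acting as the $p$-th power map. This forgetful functor has the left adjoint
\[
U(P)=\Sym(P)/(x^p-Fx: x\in P).
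\]
By adjunction, $U$ takes direct sums to tensor products, and $U(k[F]\otimes W)=\Sym(W)$.

For a finite pointed set $X$, let $\fa(X)$ be the vector space with basis the necklaces in $X\setminus\{*\}$. It is a functor of $X$, where a necklace containing the base point is read as zero. We make it a $k[F]$-module by $Fu=u^p$, the $p$-fold concatenation.

Call a necklace \emph{$p$-primitive} if it has the form $w^m$ with $w$ primitive and $p\nmid m$. Every necklace is uniquely of the form $v^{p^s}$ with $v$ $p$-primitive and $s\geq0$. So $\fa(X)$ is a free $k[F]$-module on the $p$-primitive necklaces, and $U(\fa(X))$ is the polynomial algebra on them. We grade it by the length of necklaces.

\subsection{A twisted tensor product decomposition}
If $B$ is a graded algebra, let $B^{\langle j\rangle}$ denote $B$ with all degrees multiplied by $p^j$. We use the same notation for weights. Put
\[
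\Phi(X)=\bigotimes_{j\geq0}U(\fa(X))^{\langle j\rangle}.
\]

\begin{Prop}\label{prop:factor}
There is a homomorphism of graded algebras
\[
\theta\colon\Phi(X)\to A_n(X)^G,
\]
natural in the finite pointed set $X$, which sends a necklace $u$ in the $j$-th factor to $\sigma_{p^j}(u)$. It is surjective, and it is bijective in degrees at most $n$.
\end{Prop}

\begin{proof}
The eigenvalues of the $p$-th power of a matrix are the $p$-th powers of its eigenvalues. In characteristic $p$ this gives $\sigma_i(u^p)=\sigma_i(u)^p$. Hence the linear map $\fa(X)\to A_n(X)^G$ defined on the basis by $u\mapsto\sigma_{p^j}(u)$ is $k[F]$-linear. It is natural in $X$, since $\sigma_{p^j}$ vanishes on the zero matrix. By adjunction these maps define $\theta$.

For surjectivity we work in the ring of symmetric functions $\mathbb Z[e_1,e_2,\dots]$. Let $\psi^m$ be the endomorphism which raises each variable to its $m$-th power, and let $\mathsf p_i$ be the $i$-th power sum. Newton's identities give $\mathsf p_i\equiv(-1)^{i-1}ie_i$ modulo products of elements of positive degree. Also $\psi^m\mathsf p_i=\mathsf p_{mi}$. Computing over $\mathbb Q$, we obtain
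\[
\psi^m(e_i)=\pm\, m\,e_{mi}+(\text{a polynomial in }e_1,\dots,e_{mi-1}).
\]
Every positive integer has the form $mp^j$ with $p\nmid m$. By induction on the degree, the elements $\psi^m(e_{p^j})$ with $p\nmid m$ and $j\geq0$ therefore generate $k[e_1,e_2,\dots]$. So every $\sigma_i(u)$ is a polynomial in the elements $\sigma_{p^j}(u^m)$, and these lie in the image of $\theta$. By Theorem \ref{thm:Donkin}(b), $\theta$ is surjective.

The algebra $\Phi(X)$ is polynomial. Its generators are indexed by the pairs $(j,v)$ with $v$ $p$-primitive, and the degree of such a generator is the length of $v^{p^j}$. The map $(j,v)\mapsto v^{p^j}$ is a bijection onto the set of all necklaces. So the dimension of $\Phi(X)$ in degree $d$ is the number of multisets of necklaces of total length $d$. Theorem \ref{thm:Donkin}(c) completes the proof.
\end{proof}

The map $\theta$ also respects colours. Applying it in each simplicial degree of $X_E$ and using Proposition \ref{prop:cores}, we obtain the following.

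\begin{Cor}\label{cor:Phi}
If $n\geq|\alpha|$, then $H^i(G,M_\alpha)\cong\pi_{N(\alpha)-i}(\Phi(X_E)_\alpha)$.
\end{Cor}

\section{The main result}\label{sec:main}

We first compute $\pi_*\fa(X_E)$ as a $k[F]$-module. Since $k[F]$ is a principal ideal domain, this determines $\fa(X_E)$ up to homotopy, and hence also $\Phi(X_E)$. All homology in this section has coefficients in $k$.

\subsection{Orbit spaces of spheres}
For a real representation $W$ of a finite group, let $\bS^W$ be its one-point compactification. Let $\Sph(W)$ be its unit sphere for an invariant inner product. The following calculation is standard, and we include the proof because we need part (b).

\begin{Lemma}\label{lem:orbit}
Let $C$ be a cyclic $p$-group, and let $W$ be a real representation of $C$ with $N:=\dim W^C<\dim W$.
\begin{enumerate}[(a)]
\item The space $\tilde H_q(\bS^W/C)$ has dimension one for $N+2\leq q\leq\dim W$, and is zero otherwise.
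\item If $C'$ is a subgroup with $W^{C'}\neq W^C$, then $\bS^{W^{C'}}/C\to\bS^W/C$ is injective on reduced homology.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $W=W^C\oplus W'$. Then $\bS^W/C$ is the $(N+1)$-fold suspension of $\Sph(W')/C$. The subgroups of $C$ form a chain, so we can write $W'=L_1\oplus\dots\oplus L_b$, where the $L_j$ are non-trivial irreducible representations with kernels $C_1\supseteq\dots\supseteq C_b$.

The sphere $\Sph(L_j)$ is either a pair of points or a circle, and $C/C_j$ acts freely on it. Give it one orbit of vertices and, in the second case, one orbit of edges. The joins of these cells with $\Sph(L_1\oplus\dots\oplus L_{j-1})$ are cells, and $C_j$ fixes them pointwise. In this way $\Sph(W')$ becomes a $C$-CW complex with exactly one orbit of cells in each dimension $0\leq i<\dim W'$. Each $\Sph((W')^{C'})$ is a skeleton.

The cellular chain modules $B_i$ are transitive permutation modules. Their dimensions $c_i$ satisfy $2\leq c_0\leq c_1\leq\cdots$. Let $r_i$ be the rank of the differential leaving $B_i$, where $r_0=1$ is the rank of the augmentation. The augmented complex is exact below the top degree, so $r_{i+1}=c_i-r_i$ whenever $i+1<\dim W'$. By induction we get $0<r_i<c_i$, and so $r_{i+1}<c_i$.

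Thus $B_{i+1}\to B_i$ is not surjective. Since $C$ is a $p$-group, $B_i$ has a unique maximal submodule, namely the kernel of the map onto its coinvariants. The differential therefore induces zero on coinvariants. So the cellular chain complex of $\Sph(W')/C$ has dimension one in each degree $0\leq i<\dim W'$ and has zero differential. Both claims follow.
\end{proof}

\subsection{Homotopy groups of the module of necklaces}
A necklace of simplices of $X_E$ has a colour, which is a necklace in $E$. If its colour is $u$, then $F$ sends it to a necklace of colour $u^p$. Hence
\begin{equation}\label{eq:split}
\fa(X_E)=\bigoplus_v\fa_v ,
\end{equation}
where $v$ runs over the $p$-primitive necklaces in $E$, and $\fa_v$ is spanned by the necklaces of colours $v^{p^r}$, $r\geq0$. We call $r$ the \emph{level}. Then $\fa_v$ is a simplicial graded $k[F]$-module, with $F$ of level one. It is free in each simplicial degree, and its part of level $r$ has weight $p^r\wt(v)$.

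Fix $v$ and put $N=N(v)$. If $N\geq1$ and $q\geq N$, let $r(q)$ be the least $r\geq0$ with $q\leq Np^r$.

\begin{Prop}\label{prop:homotopy}\leavevmode
\begin{enumerate}[(a)]
\item If $v$ is bad, then $\pi_*\fa_v=0$.
\item If $N=0$, then $\fa_v$ is constant and free of rank one, generated in level $0$.
\item Let $v$ be good and $N\geq1$. Then $\pi_N\fa_v\cong k[F]/(F)$, in level $0$. For $q\geq N+2$ the module $\pi_q\fa_v$ is free of rank one, generated in level $r(q)$. All other homotopy groups vanish.
\end{enumerate}
\end{Prop}

\begin{proof}
Write $v=w^m$ with $p\nmid m$, where $w=e_1\cdots e_\ell$ is a primitive word. Put
\[
Y=\bS^{a(e_1)}\wedge\dots\wedge\bS^{a(e_\ell)} .
\]
Its realisation is a sphere of dimension $N(w)$. The words of simplices with colour word $w^\mu$ are the simplices of $Y^{\wedge\mu}$ other than the base point. Two such words define the same necklace exactly when they differ by a cyclic permutation of the $\mu$ factors. So the level $r$ part of $\fa_v$ is
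\[
\tilde k\bigl[Y^{\wedge mp^r}/(\mathbb Z/mp^r)\bigr],
\]
and $F$ is induced by the diagonal $y\mapsto(y,\dots,y)$. If $N=0$, then $Y=\bS^0$, and (b) follows. Assume now that $N\geq1$.

Write $\mathbb Z/mp^r=\mathbb Z/m\times\mathbb Z/p^r$. The realisation of $Y^{\wedge mp^r}$ is $\bS^{W_r}$, where
\[
W_r=\bR^{N(w)}\otimes\bR[\mathbb Z/m]\otimes\bR[\mathbb Z/p^r]=\bR^N\otimes\bR[\mathbb Z/p^r].
\]
The diagonal identifies $W_r$ with the subspace of $W_{r+1}$ fixed by the subgroup of order $p$. Since $p\nmid m$, the level $r$ part of $\pi_*\fa_v$ is the space of $\mathbb Z/m$-coinvariants of
\[
H(r):=\tilde H_*\bigl(\bS^{W_r}/(\mathbb Z/p^r)\bigr).
\]

The group $\mathbb Z/m$ acts through $\GL_N(\bR)$, and the action of $\GL_N(\bR)$ on $H(r)$ depends only on the sign of the determinant. A generator of $\mathbb Z/m$ has determinant $(-1)^{N(w)(m-1)}$. This equals $-1$ exactly when $v$ is bad; note that $m$ is odd if $p=2$.

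Suppose that $v$ is bad, so that $p$ is odd. The generator then acts on $H(r)$ as the map which is $-1$ on one copy of $\bR[\mathbb Z/p^r]$ and the identity on the others. This copy is the sum of a trivial line and a representation with an invariant complex structure. On the latter, $-1$ is joined to the identity by complex scalars. So the generator acts as the reflection in a suspension coordinate, that is, as $-1$. The coinvariants vanish, which proves (a).

If $v$ is good, then $\mathbb Z/m$ acts trivially on $H(r)$. The space $H(0)$ is $k$ in degree $N$. For $r\geq1$, Lemma \ref{lem:orbit} shows that $H(r)$ is $k$ in each degree $N+2\leq q\leq Np^r$ and is zero otherwise. It also shows that $F\colon H(r)\to H(r+1)$ is injective for $r\geq1$. The map $H(0)\to H(1)$ vanishes for reasons of degree. This proves (c).
\end{proof}

\subsection{Passing to algebras}
The torsion class in Proposition \ref{prop:homotopy}(c) is handled by the next lemma. For $N\geq1$, let $\mathfrak t_N$ be the simplicial $k[F]$-module whose normalised complex is
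\[
k[F]\,y\to k[F]\,x,\qquad y\mapsto Fx,
\]
with $x$ in degree $N$ and level $0$, and $y$ in degree $N+1$ and level $1$.

\begin{Lemma}\label{lem:torsion}
There is an isomorphism of simplicial algebras $U(\mathfrak t_N)\cong R_N\otimes R_{N+1}$. The generators of the two factors have the weights of $x$ and $y$.
\end{Lemma}

\begin{proof}
Let $R$ be a simplicial commutative algebra. By adjunction and (S1), a homomorphism $U(\mathfrak t_N)\to R$ is a pair of normalised chains $x$ and $y$ of $R$, of degrees $N$ and $N+1$, with $d_0x=0$ and $d_0y=x^p$. Given such an $x$, put
\[
h(x)=(s_0x)^p-(s_0x)^{p-1}\,s_1x .
\]
All faces of $x$ vanish. The simplicial identities therefore give $d_0h(x)=x^p$ and $d_ih(x)=0$ for $i\geq1$.

So $(x,y)\mapsto(x,y-h(x))$ is a bijection, natural in $R$, onto the set of pairs of normalised cycles of degrees $N$ and $N+1$. These pairs are the homomorphisms $R_N\otimes R_{N+1}\to R$, and Yoneda's lemma gives the isomorphism. It respects weights, since $h(x)$ has $p$ times the weight of $x$.
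\end{proof}

\begin{Prop}\label{prop:U}
The simplicial algebra $U(\fa_v)$ is homotopy equivalent, compatibly with weights, to
\begin{enumerate}[(a)]
\item $k$, if $v$ is bad;
\item $R_0$ with generator of weight $\wt(v)$, if $N=0$;
\item $\bigotimes_{q\geq N}R_q$, with the generator of $R_q$ of weight $p^{r(q)}\wt(v)$, if $v$ is good and $N\geq1$.
\end{enumerate}
\end{Prop}

\begin{proof}
Graded submodules of free graded $k[F]$-modules are free. So the normalised complex of $\fa_v$ is a complex of free graded modules. It splits as the direct sum of the two-term complexes given by the inclusions of boundaries into cycles. These are free resolutions of the modules $\pi_q\fa_v$, and each is homotopy equivalent to the minimal one.

In case (c), Proposition \ref{prop:homotopy} and (S1) thus give a simplicial homotopy equivalence
\[
\fa_v\simeq\mathfrak t_N\oplus\bigoplus_{q\geq N+2}k[F]\otimes\tilde k[\bS^q],
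\]
where the summand indexed by $q$ is generated in level $r(q)$. Apply $U$, and use (S1) and Lemma \ref{lem:torsion}. Since $r(N)=0$ and $r(N+1)=1$, the weights are as stated. Cases (a) and (b) follow in the same way.
\end{proof}

\begin{Theorem}\label{thm:main}
For $n\geq|\alpha|$, the dimension of $H^i(G,M_\alpha)$ is the coefficient of $t^iz^\alpha$ in the product \eqref{eq:main}.
\end{Theorem}

\begin{proof}
By \eqref{eq:split}, $\Phi(X_E)$ is the tensor product of the algebras $U(\fa_v)^{\langle j\rangle}$, over all $p$-primitive necklaces $v$ and all $j\geq0$. Only finitely many factors contribute to a given weight. By (S2) and Proposition \ref{prop:U}, the bad $v$ contribute nothing to $\pi_*\Phi(X_E)$.

Let $v$ be good with $N=N(v)\geq1$. It contributes one factor $R_q$ for each pair $(j,q)$ with $j\geq0$ and $q\geq N$. The generator of this factor has weight $p^s\wt(v)$, where $s=j+r(q)$. For given $s$, there is exactly one such factor for each $q$ with $r(q)\leq s$, that is, for each $q$ with
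\[
N\leq q\leq Np^s .
\]
This description also holds when $N=0$.

Put $u=v^{p^s}$. Then $u$ is good if and only if $v$ is good, and
\[
\wt(u)=p^s\wt(v),\qquad N(u)=Np^s,\qquad \mu_p(u)=p^s .
\]
Every necklace arises once in this way. Hence
\[
\sum_{\alpha,j}\dim\pi_j(\Phi(X_E)_\alpha)\,t^jz^\alpha=\prod_{u\ \mathrm{good}}\ \prod_{q=N(u)/\mu_p(u)}^{N(u)}\cK_q\bigl(t,z^{\wt(u)}\bigr).
\]
By Corollary \ref{cor:Phi}, we must now replace $t^jz^\alpha$ by $t^{N(\alpha)-j}z^\alpha$. This is the substitution $t\mapsto t^{-1}$, $z_e\mapsto t^{a(e)}z_e$, and it gives \eqref{eq:main}.
\end{proof}

\section{Schur algebras and Frobenius twists}\label{sec:app}

\subsection{Hochschild cohomology}
Let $K$ be any field of characteristic $p$. For $n\geq d$ put
\[
h_d(t)=\sum_i\dim\HH^i(S_K(n,d))\,t^i .
\]

\begin{Theorem}\label{thm:HH}
We have
\[
\sum_{d\geq0}h_d(t)z^d=\prod_{\ell\geq1}\ \prod_{q=2\ell'}^{2\ell}\cK_q\bigl(t^{-1},t^{2\ell}z^\ell\bigr).
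\]
\end{Theorem}

\begin{proof}
Take $E=\{e\}$ and $a(e)=2$. The necklaces are the powers $u=e^\ell$. They are all good, with $N(u)=2\ell$ and $\mu_p(u)=\ell/\ell'$. Now apply Lemma \ref{lem:HH} and Theorem \ref{thm:main}.
\end{proof}

\begin{Cor}\label{cor:range}
Let $n\geq d$. Then $\HH^i(S_K(n,d))\neq0$ if and only if $0\leq i\leq2(d-s_p(d))$.
\end{Cor}

\begin{proof}
The global dimension of $S_K(n,d)$ is $2(d-s_p(d))$ by \cite{Tot}. So the higher groups vanish, by Proposition \ref{prop:top}.

Write $d=\ell_1+\dots+\ell_s$, where $s=s_p(d)$ and each $\ell_c$ is a power of $p$. Let $i$ lie in the stated range. We can choose integers $q_c$ with $2\leq q_c\leq2\ell_c$, at most one of them odd, such that $\sum_c(2\ell_c-q_c)=i$. Indeed, start with $q_c=2\ell_c$ and lower the $q_c$ to $2$ one after the other.

By \eqref{eq:EM}, the monomial $t^{bq}z^b$ occurs in $\cK_q$ whenever $q$ is even or $b\leq1$. All coefficients of $\cK_q$ are non-negative. So the factors indexed by the pairs $(\ell_c,q_c)$ in Theorem \ref{thm:HH} produce the monomial $t^iz^d$.
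\end{proof}

Assume that $K$ is algebraically closed. For $n\geq d$, the blocks of $S_K(n,d)$ are labelled by the $p$-cores $\kappa$ such that $d=|\kappa|+pw$ for some $w\geq0$, called the $p$-weight of the block. Any two such blocks of the same $p$-weight are derived equivalent; see \cite[Section 7.6]{CR} and \cite{HY}. So the Poincar\'e polynomial $b_w(t)$ of the Hochschild cohomology of a block depends only on $p$ and $w$.

\begin{Cor}\label{cor:blocks}
We have
\[
\sum_{w\geq0}b_w(t)z^{pw}=\prod_{\ell\geq1}\Biggl(\frac{1-z^\ell}{(1-z^{p\ell})^p}\prod_{q=2\ell'}^{2\ell}\cK_q\bigl(t^{-1},t^{2\ell}z^\ell\bigr)\Biggr).
\]
\end{Cor}

\begin{proof}
Hochschild cohomology is additive over blocks. Hence $\sum_dh_d(t)z^d$ is the product of the left hand side with the generating function of $p$-cores. The latter is $\prod_{\ell\geq1}(1-z^{p\ell})^p/(1-z^\ell)$.
\end{proof}

\begin{example}
For every $p$ we find $b_1=p+t+t^2+\dots+t^{2p-2}$, in agreement with \cite{PX}. For $p=2$, Theorem \ref{thm:HH} gives
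\begin{align*}
h_2&=2+t+t^2,\\
h_3&=3+t+t^2,\\
h_4&=5+4t+5t^2+3t^3+2t^4+t^5+t^6,\\
h_5&=7+5t+6t^2+3t^3+2t^4+t^5+t^6,\\
h_6&=11+11t+15t^2+13t^3+11t^4+7t^5+6t^6+2t^7+t^8 .
\end{align*}
Note that $h_5=h_4+h_2$. This is forced by the block structure of $S(5,5)$, which plays no part in the proof of Theorem \ref{thm:HH}. For $p=3$,
\[
h_6=11+4t+4t^2+6t^3+7t^4+3t^5+2t^6+2t^7+2t^8 .
\]
\end{example}

\subsection{Exterior powers and Frobenius twists}
Taking $E=\{e\}$ and $a(e)=1$ in Theorem \ref{thm:main} gives the cohomology of the tilting bimodule.

\begin{Cor}
For $n\geq d$, the dimension of $H^i(\GL_n,\Lambda^d\g)$ is the coefficient of $t^iz^d$ in
\[
\prod_\ell\ \prod_{q=\ell'}^{\ell}\cK_q\bigl(t^{-1},t^\ell z^\ell\bigr).
\]
Here $\ell$ runs over all positive integers if $p=2$, and over the odd ones if $p>2$.
\end{Cor}

For twisted coefficients we quote the theorem of Cha\l upnik \cite{Ch} and Touz\'e \cite{T13b}, combined with the comparison between bifunctor cohomology and rational cohomology in \cite{FF}. Let $\mathcal E_r$ be the graded vector space of dimension one in each of the degrees $0,2,\dots,2p^r-2$, with trivial $G$-action. Let $P$ be a homogeneous strict polynomial functor, and give $P(\g\otimes\mathcal E_r)$ the induced grading. Then, for all sufficiently large $n$,
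\begin{equation}\label{eq:untwist}
H^i\bigl(G,P(\g^{(r)})\bigr)\cong\bigoplus_jH^{i-j}\bigl(G,P(\g\otimes\mathcal E_r)_j\bigr).
\end{equation}

\begin{Cor}\label{cor:twist}
Let $r\geq0$. Take $E=\{0,1,2\}\times\{0,\dots,p^r-1\}$ and $a(c,j)=c$, and substitute $z_{(c,j)}=t^{2j}x_c$ in \eqref{eq:main}. For all sufficiently large $n$, the coefficient of $t^ix_0^{d_0}x_1^{d_1}x_2^{d_2}$ in the resulting series is the dimension of
\[
H^i\bigl(\GL_n,\ \Sym^{d_0}(\g^{(r)})\otimes\Lambda^{d_1}(\g^{(r)})\otimes\Gamma^{d_2}(\g^{(r)})\bigr).
\]
\end{Cor}

\begin{proof}
Apply \eqref{eq:untwist} to $P=\Sym^{d_0}\otimes\Lambda^{d_1}\otimes\Gamma^{d_2}$. Each $\sP_c$ takes direct sums to tensor products. So $P(\g\otimes\mathcal E_r)$ is the direct sum of the modules $M_\alpha$ with $\sum_j\alpha_{(c,j)}=d_c$ for $c=0,1,2$, and $M_\alpha$ lies in degree $\sum_{c,j}2j\alpha_{(c,j)}$. The claim now follows from Theorem \ref{thm:main}.
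\end{proof}

\begin{thebibliography}{Tou13b}

\bibitem[BR16]{BR} Y. Berest and A. Ramadoss, \emph{Stable representation homology and Koszul duality}, J. Reine Angew. Math. 715 (2016).

\bibitem[Cha15]{Ch} M. Cha\l upnik, \emph{Derived Kan extension for strict polynomial functors}, Int. Math. Res. Not. (2015).

\bibitem[CR08]{CR} J. Chuang and R. Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. 167 (2008).

\bibitem[CE22]{CE} T. Cruz and K. Erdmann, \emph{Quasi-hereditary covers of Temperley-Lieb algebras and relative dominant dimension}, arXiv preprint, December 2022.

\bibitem[Dol58]{Dold} A. Dold, \emph{Homology of symmetric products and other functors of complexes}, Ann. of Math. 68 (1958).

\bibitem[Don92]{D92} S. Donkin, \emph{Invariants of several matrices}, Invent. Math. 110 (1992).

\bibitem[Don93]{D93} S. Donkin, \emph{Invariant functions on matrices}, Math. Proc. Cambridge Philos. Soc. 113 (1993).

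\bibitem[FK11]{FK} M. Fang and S. Koenig, \emph{Schur functors and dominant dimension}, Trans. Amer. Math. Soc. 363 (2011).

\bibitem[FM19]{FM} M. Fang and H. Miyachi, \emph{Hochschild cohomology and dominant dimension}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[FF08]{FF} V. Franjou and E. M. Friedlander, \emph{Cohomology of bifunctors}, Proc. Lond. Math. Soc. 97 (2008).

\bibitem[Hap89]{Hap} D. Happel, \emph{Hochschild cohomology of finite-dimensional algebras}, in Lecture Notes in Math. 1404, Springer, 1989.

\bibitem[HY13]{HY} J. Hong and O. Yacobi, \emph{Polynomial functors and categorifications of Fock space II}, Adv. Math. 237 (2013).

\bibitem[Ill71]{Ill} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem[Jan03]{Jan} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

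\bibitem[MO04]{MO} V. Mazorchuk and S. Ovsienko, \emph{Finitistic dimension of properly stratified algebras}, Adv. Math. 186 (2004).

\bibitem[MT18]{MT} V. Miemietz and W. Turner, \emph{Hochschild cohomology of polynomial representations of $\GL_2$}, Doc. Math. 23 (2018).

\bibitem[Mil69]{Mil} R. J. Milgram, \emph{The homology of symmetric products}, Trans. Amer. Math. Soc. 138 (1969).

\bibitem[Nak58]{Nak} M. Nakaoka, \emph{Cohomology mod $p$ of symmetric products of spheres}, J. Inst. Polytech. Osaka City Univ. Ser. A 9 (1958).

\bibitem[PX06]{PX} J. A. de la Pe\~na and C. Xi, \emph{Hochschild cohomology of algebras with homological ideals}, Tsukuba J. Math. 30 (2006).

\bibitem[Pro76]{Pro} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976).

\bibitem[Tot97]{Tot} B. Totaro, \emph{Projective resolutions of representations of $\GL(n)$}, J. Reine Angew. Math. 482 (1997).

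\bibitem[Tou07]{T07} A. Touz\'e, \emph{Cohomologie du groupe lin\'eaire \`a coefficients dans les polyn\^omes de matrices}, C. R. Math. Acad. Sci. Paris 345 (2007).

\bibitem[Tou13a]{T13a} A. Touz\'e, \emph{Ringel duality and derivatives of non-additive functors}, J. Pure Appl. Algebra 217 (2013).

\bibitem[Tou13b]{T13b} A. Touz\'e, \emph{A construction of the universal classes for algebraic groups with the twisting spectral sequence}, Transform. Groups 18 (2013).

\bibitem[Tou14]{T14} A. Touz\'e, \emph{Bar complexes and extensions of classical exponential functors}, Ann. Inst. Fourier 64 (2014).

\end{thebibliography}

\end{document}
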